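\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gx}{\mathfrak{X}}
\newcommand{\gl}{\mathcal{L}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tlog}{\Theta(-\log\Delta)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title{Logarithmic $F$-manifolds and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of I.~de~Gregorio: the miniversal
  base of a function on an isolated complete intersection singularity
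  or a space curve is a logarithmic $F$-manifold, and its logarithmic
  strata are $F$-manifolds. Functions on the total space act on vector
  fields on the base, and in terms of this action the integrability
  condition is the Leibniz rule. The equality of Milnor and Tjurina
  numbers is not used, and is recovered as a consequence.
\end{abstract}

\section{Introduction}

Mirror symmetry identifies the quantum cohomology of a projective
space with a Frobenius manifold obtained by unfolding a function on an
affine variety (\cite{Bar00}). If the metric is forgotten, what
remains is an \emph{$F$-manifold}: a multiplication of vector fields
subject to one differential identity (\cite{HerMan99}, \cite{Her02}).
De~Gregorio showed in \cite{deG06} that such a multiplication exists
when a function is deformed together with the singular space on which
it is defined, provided that one keeps to vector fields tangent to the
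discriminant.

Our purpose is to give a simpler proof of his main theorem.
\begin{thm}\label{thm:main}
  Let $(X,0)$ be an isolated complete intersection singularity or a
  reduced curve in $(\cc^3,0)$, and let $f\colon(X,0)\ra(\cc,0)$ have
  an isolated singularity. Let $B$ be a small representative of the
  base of the miniversal deformation of $f$, and $\Delta\subset B$ the
  locus over which the deformed space is singular. Then $\tlog$
  carries a natural structure of logarithmic $F$-manifold, with an
  Euler field of weight $1$. By restriction, every logarithmic stratum
  of $B$ is an $F$-manifold with an Euler field of weight $1$.
\end{thm}

The proof in \cite{deG06}, the only one known to us, builds on work of
D.~Mond and D.~van~Straten (\cite{MonStr01}) and has three stages.
Long exact sequences of cotangent cohomology, the vanishing of $T^2$
and a smoothing give the equality of Milnor and Tjurina numbers, from
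which the multiplication is obtained. Integrability is then proved at
a generic point, where the function is Morse, by means of
C.~Hertling's criterion on Lagrangian subvarieties of $T^*B$. Finally,
a comparison of $\mathrm{Tor}$ modules deals with the strata.

We proceed as follows. Section~\ref{sec:versal} writes down the
Kodaira--Spencer map in coordinates. In Section~\ref{sec:inj} we prove
that it is injective by looking at the terms of lowest order of a
single vector field, under a condition which is checked in
Section~\ref{sec:ext}. No critical points are counted and no nearby
fibre is used. In Section~\ref{sec:mult} the liftable vector fields
appear as a cyclic module $Ae$ over the ring $A$ of the total space.
The integrability and Euler identities are both read off from one
formula, (\ref{eq:lie}). The strata inherit the product because
multiplication by a logarithmic field is an endomorphism of the whole
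tangent bundle.

The multiplication is the one defined by de~Gregorio, which extends
K.~Saito's for smooth $X$. The extendability condition, and the idea
of checking it with a determinantal complex, are also taken from
\cite{deG06}, and the $A$-module structure on $T^1$ already underlies
the treatment of the strata there. The argument of
Section~\ref{sec:inj} is modelled on the classical principle that a
miniversal deformation is universal when automorphisms extend
(cf.~\cite{Sch68}). We assume no result of \cite{deG06} or
\cite{MonStr01}. Apart from the foundations of deformation theory and
of logarithmic vector fields, we quote two results. One is the
exactness of the Buchsbaum--Rim complex. The other is
Theorem~\ref{thm:classical}, which concerns $X$ alone and says that
the base is smooth and that ``liftable'' means ``logarithmic''. The
original proof needs the same two inputs.

\subsubsection*{A linear function on the node}

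The smallest case of the example in \cite{deG06} shows the mechanism.
The function $x+y$ on the curve $xy=0$ has the miniversal deformation
$F=x+y+c$ on $xy=s$, and $\Delta=\{s=0\}$. Given a function $h$ on the
total space, write $he$ for the vector field on the $(s,c)$-plane
which has a lift sending $F$ to $h$. The lifts
\[
  \partial_c,\qquad x\partial_x+s\partial_s,\qquad
  y\partial_y+s\partial_s
\]
send $F$ to $1$, $x$ and $y$. So $e=\partial_c$ and
$xe=ye=s\partial_s$, and the rule $ge\star he=(gh)e$ gives
\[
  s\partial_s\star s\partial_s=(xy)e=s\partial_c .
\]
This is the relation in the quantum cohomology of $\mathbb{P}^1$. The
Euler field is $Fe=2s\partial_s+c\partial_c$. Multiplication by
$s\partial_s$ extends holomorphically to all vector fields, with
$\partial_s\mapsto\partial_c$, and the stratum $s=0$ is left with the
product $\partial_c\star\partial_c=\partial_c$.

\section{Miniversal deformations and the Kodaira--Spencer map}
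\label{sec:versal}

Throughout, $X\subset(\cc^N,0)$ and $f$ are as in
Theorem~\ref{thm:main}. In particular $X$ is reduced and of positive
dimension, $X\setminus\{0\}$ is smooth, and $f$ is a submersion on
$X\setminus\{0\}$. A \emph{deformation} of $f$ consists of a flat germ
$\pi\colon\gx\ra B$ with special fibre $X$ and a function $F$ on $\gx$
extending $f$. Isomorphisms are required to respect the functions. The
deformation is \emph{versal} if, given any deformation over a germ
$B'$ and a closed subgerm $B''\subset B'$, every way of inducing its
restriction to $B''$ from $(\pi,F)$ extends over $B'$. It is
\emph{miniversal} if, in addition, no non-zero vector of $T_0B$
induces a trivial first order deformation.

Fix a miniversal $(\pi,F)$. A function on a closed subgerm always
extends, so $\pi$ is a versal deformation of $X$ and the following
classical theorem applies to it. For complete intersections see
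\cite[Ch.~6]{Loo84}, and for space curves \cite{Sch77} and
\cite{Str95}. Both cases are treated in
\cite[Thms.~2.4, 2.5 and \S4]{BEB09}.

\begin{thm}\label{thm:classical}
  Let $\pi\colon\gx\ra B$ be a versal deformation of an isolated
  complete intersection singularity or of a reduced curve in
  $(\cc^3,0)$. Then $B$ is smooth, and the sheaf $\tlog$ of vector
  fields tangent to the reduced discriminant $\Delta$ is locally free.
  A germ of vector field on $B$ lifts to $\gx$ if and only if it lies
  in $\tlog_0$.
\end{thm}

Embed $\gx$ in $\cc^N\times B$ over $B$, with coordinates $z$ on
$\cc^N$ and $t$ on $B$. Let $\mx$ be the maximal ideal of
$R=\cc\{t\}$, let $I\subset P=\cc\{z,t\}$ be the ideal of $\gx$, and
put $A=P/I$. Thus $A$ is flat over $R$ and $A/\mx A=\oo_{X,0}$. We
represent $F$ by an element of $P$ and set
\[
  V=\bigoplus_i P\,\partial_{z_i},\qquad
  \Theta=\bigoplus_j R\,\partial_{t_j},\qquad W=V\oplus\Theta .
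\]
A \emph{lift} of $u\in\Theta$ is a field $\xi\in u+V$ with
$\xi(I)\subset I$; it acts on $A$ as a derivation. We denote by
$\gl\subset\Theta$ the module of fields which have a lift.

For any $\xi\in W$, the map $\xi|_I\colon g\mapsto\xi g\bmod I$ is
$P$-linear on $I$. So we have a map
\[
  \delta\colon W\ra\Hom_P(I,A)\oplus A,\qquad
  \delta(\xi)=(\xi|_I,\ \xi F),
\]
which is $R$-linear, and $P$-linear on $V$. The \emph{Kodaira--Spencer
  map} is the induced map
\[
  \kappa\colon\Theta\ra
  T=\bigl(\Hom_P(I,A)\oplus A\bigr)/\delta(V).
\]
It is $R$-linear, and its target is an $A$-module.

Call $\xi\in W$ a \emph{symmetry} if $\delta(\xi)=0$, that is, if
$\xi g\in I$ for all $g\in I\cup\{F\}$. Call it a \emph{symmetry along
  $X$} if $\xi g\in I+\mx P$ for all such $g$. The two halves of the
definition of miniversality now take the following form.

\begin{lem}\label{lem:versal}
  \emph{(a)} The map $\kappa$ is surjective.

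  \emph{(b)} If $\eta\in V$, $u\in\Theta$ and $\eta+u$ is a symmetry
  along $X$, then $u\in\mx\Theta$.
\end{lem}
\begin{proof}
  Let $\epsilon^2=0$. By the usual description of embedded first order
  deformations, a pair $(\phi,h)\in\Hom_P(I,A)\oplus A$ extends
  $(\pi,F)$ to a deformation over $R[\epsilon]$, with equations
  $g+\epsilon\phi(g)$ for $g\in I$ and with function $F+\epsilon h$.
  By versality this is induced from $(\pi,F)$ by a substitution in $z$
  and $t$ which is the identity modulo $\epsilon$. Such a substitution
  has the form $1+\epsilon\xi$ with $\xi\in W$, and comparing
  coefficients of $\epsilon$ gives $\delta(\xi)=(\phi,h)$. This
  proves~(a).

  The first order deformation induced by $u(0)$ has equations
  $(g+\epsilon\,ug)|_{t=0}$ and function $(F+\epsilon\,uF)|_{t=0}$.
  Under the hypothesis of (b), the change of coordinates
  $1+\epsilon\,\eta|_{t=0}$ makes it trivial. Hence $u(0)=0$.
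\end{proof}

\section{Injectivity of the Kodaira--Spencer map}
\label{sec:inj}

In our notation, the extendability condition of \cite{deG06} for the
family $(\pi,F)$ reads:
\begin{quote}
  $(*)$\quad\emph{if $\eta\in V$ is a symmetry along $X$, there is a
    symmetry $\zeta\in V$ with $\eta-\zeta\in\mx V$.}
\end{quote}

\begin{prop}\label{prop:ks}
  If $(*)$ holds, then $\kappa\colon\Theta\ra T$ is an isomorphism.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:versal}(a), only injectivity is in question.
  Suppose that $u\neq0$ and $\kappa(u)=0$, so that $u+V$ contains a
  symmetry. If such a symmetry lies in $\mx^kW$, then
  $u\in\mx^k\Theta$, and this bounds $k$. Choose a symmetry
  $\xi\in(u+V)\cap\mx^kW$ with $k\geq0$ as large as possible, and
  write
  \[
    \xi=\sum_{|\alpha|=k}t^\alpha(\eta_\alpha+u_\alpha),\qquad
    \eta_\alpha\in V,\quad u_\alpha\in\Theta .
  \]
  For $g\in I\cup\{F\}$ we have
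  $\sum t^\alpha(\eta_\alpha+u_\alpha)g=0$ in $A$. By flatness, the
  relations over $A$ among the monomials $t^\alpha$ of degree $k$ are
  generated by the relations over $R$, whose coefficients lie in
  $\mx$. Therefore each $\eta_\alpha+u_\alpha$ is a symmetry
  along~$X$.

  Lemma~\ref{lem:versal}(b) gives $u_\alpha\in\mx\Theta$. So
  $\eta_\alpha$ is itself a symmetry along $X$, and $(*)$ provides a
  symmetry $\zeta_\alpha\in V$ with
  $\eta_\alpha-\zeta_\alpha\in\mx V$. Then
  $\xi-\sum t^\alpha\zeta_\alpha$ is a symmetry in
  $(u+V)\cap\mx^{k+1}W$, contrary to the choice of $k$.
\end{proof}

\section{Symmetries on curves and complete intersections}
\label{sec:ext}

Let $J$ be an $r\times N$ matrix over a Noetherian ring, with
$r\leq N$. Each choice of columns $K=\{j_0<\dots<j_r\}$ gives a
\emph{Cramer vector}, whose entry in position $j_l$ is
$(-1)^l\det J_{K\setminus\{j_l\}}$ and whose other entries are zero.
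It lies in $\ker J$, because a determinant with a repeated row
vanishes. We use the following part of the exactness of the
Buchsbaum--Rim complex (\cite{BucRim64}, \cite[Thm.~A2.10]{Eis95}):
\emph{if the $r\times r$ minors of $J$ generate the unit ideal or an
  ideal of grade $N-r+1$, then the Cramer vectors generate $\ker J$.}

\begin{lem}\label{lem:ext}
  Condition $(*)$ holds for space curves and for isolated complete
  intersection singularities.
\end{lem}
\begin{proof}
  Let $\eta\in V$ be a symmetry along $X$. Its image $\bar\eta$ in
  $V/(IV+\mx V)=\oo_{X,0}^N$ is a vector field on $X$ which
  annihilates $f$. The elements of $IV$ are symmetries, so it is
  enough to find a symmetry in $V$ with image $\bar\eta$.

  If $X$ is a curve, $f$ is a local coordinate at each point of
  $X\setminus\{0\}$, so $\bar\eta$ vanishes there. Since $X$ is
  reduced, $\bar\eta=0$.

  If $X$ is a complete intersection of dimension $n$, then by flatness
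  $I=(G_1,\dots,G_{N-n})$, where the $G_i$ extend the equations of
  $X$. Let $J$ be the Jacobian matrix of $(F,G_1,\dots,G_{N-n})$ with
  respect to $z$; it has $r=N-n+1$ rows. Its Cramer vectors, regarded
  as elements of $V$, annihilate $F$ and every $G_i$, so all their
  $P$-linear combinations are symmetries. The restriction $J|_X$ has
  rank $r$ off the origin and $\oo_{X,0}$ is Cohen--Macaulay, so the
  maximal minors of $J|_X$ generate the unit ideal or an ideal of
  grade $n=N-r+1$. Hence $\bar\eta\in\ker(J|_X)$ is the image of such
  a combination.
\end{proof}

\section{Multiplication of logarithmic vector fields}
\label{sec:mult}

For a product $\star$ of vector fields, write
\[
  \Lie_u(\star)(w,w')=[u,w\star w']-[u,w]\star w'-w\star[u,w'] .
\]
\begin{defn}[\cite{HerMan99}, \cite{Her02}, \cite{deG06}]
  An \emph{$F$-manifold} is a complex manifold $M$ with a commutative,
  associative, $\oo_M$-bilinear product $\star$ on its tangent sheaf,
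  which has a unit $e$ and satisfies
  \begin{equation}\label{eq:hm}
    \Lie_{u\star v}(\star)=u\star\Lie_v(\star)+v\star\Lie_u(\star).
  \end{equation}
  A field $E$ with $\Lie_E(\star)=\star$ is an \emph{Euler field of
    weight $1$}. Replacing the tangent sheaf by $\tlog$ gives the
  notion of a \emph{logarithmic $F$-manifold}.
\end{defn}

By Proposition~\ref{prop:ks} and Lemma~\ref{lem:ext}, $\kappa$ is an
isomorphism. We use it to make $\Theta$ an $A$-module, extending its
structure of $R$-module, and we let $e\in\Theta$ correspond to the
class of $(0,1)$. For $h\in A$, the equation $u=he$ then says that
$\delta(\xi)=(0,h)$ for some $\xi\in u+V$. In other words,
\begin{equation}\label{eq:key}
  u=he\quad\Longleftrightarrow\quad
  u\text{ has a lift $\xi$ with $\xi F=h$ in $A$.}
\end{equation}
Hence $\gl=Ae\simeq A/\Ann(e)$. This is a commutative and associative
$R$-algebra with unit $e$, under the product
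\[
  ge\star he=(gh)e .
\]
By (\ref{eq:key}), $u\star v$ is the unique field having a lift which
sends $F$ to $(\tilde uF)(\tilde vF)$, where $\tilde u$ and
$\tilde v$ are any lifts of $u$ and $v$. This description involves
only $\pi$ and $F$. So the product is natural: it does not depend on
the embedding, and isomorphisms of miniversal deformations preserve
it. It is the product defined in \cite{deG06}.

\begin{prop}\label{prop:hm}
  The product on $\gl$ satisfies \emph{(\ref{eq:hm})}, and $E=Fe$
  satisfies $\Lie_E(\star)=\star$.
\end{prop}
\begin{proof}
  For each $h\in A$ choose a lift $\xi_h$ of $he$ with $\xi_hF=h$. The
  commutator $[\xi_a,\xi_h]$ is a lift of $[ae,he]$, so (\ref{eq:key})
  gives
  \[
    [ae,he]=(\xi_ah-\xi_ha)\,e .
  \]
  Consequently, for $a,g,h\in A$,
  \[
    \Lie_{ae}(\star)(ge,he)=
    \bigl(\xi_a(gh)-\xi_{gh}a-h(\xi_ag-\xi_ga)-g(\xi_ah-\xi_ha)\bigr)e .
  \]
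  The terms containing $\xi_a$ cancel, and we are left with
  \begin{equation}\label{eq:lie}
    \Lie_{ae}(\star)(ge,he)=D(a)\,e,\qquad
    D=g\xi_h+h\xi_g-\xi_{gh}.
  \end{equation}
  Here $D$ is a derivation of $A$ which does not depend on $a$. The
  Leibniz rule $D(aa')=aD(a')+a'D(a)$ gives (\ref{eq:hm}) for $u=ae$
  and $v=a'e$. The equality $D(F)=gh+hg-gh=gh$ gives
  $\Lie_E(\star)=\star$.
\end{proof}

It remains to pass to a representative and to the strata. Recall from
\cite[\S3]{Sai80} that the \emph{logarithmic strata} are connected
immersed submanifolds $\Sigma$ which partition $B$ and satisfy
\[
  T_b\Sigma=\{u(b):u\in\tlog_b\}\qquad\text{for all }b\in\Sigma .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:classical}, $\gl=\tlog_0$ has a basis
  $v_i=h_ie$. Multiplication by $h_i$ is an $R$-linear endomorphism
  $C_i$ of the \emph{whole} of $\Theta$. Take $B$ so small that the
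  $v_i$ are a basis of $\tlog$, that $e$ and $E$ are sections of it,
  and that the $C_i$ are holomorphic endomorphisms of $TB$. For local
  sections $u=\sum a_iv_i$ and $w$ of $\tlog$, put
  \begin{equation}\label{eq:endo}
    u\star w=\sum a_i\,C_iw .
  \end{equation}
  At the origin this is the product on $\gl$.

  Closure of $\tlog$ under $\star$, the algebra axioms, the Euler
  identity and (\ref{eq:hm}) are all $\oo_B$-multilinear conditions.
  For the last two this is the observation of \cite{HerMan99} that
  $\Lie_u(\star)(w,w')$ is $\oo_B$-bilinear in $w,w'$, and that for
  $a\in\oo_B$ the extra term in
  \[
    \Lie_{au}(\star)(w,w')=a\Lie_u(\star)(w,w')
    +u\star\bigl(w(a)w'+w'(a)w-(w\star w')(a)\,e\bigr)
  \]
  contributes equally to both sides of (\ref{eq:hm}). So the
  conditions need only be checked on finitely many tuples of the
  $v_i$. They hold for germs at $0$, by the construction of $\star$
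  and Proposition~\ref{prop:hm}, and hence on $B$ after shrinking.
  This proves the first assertion.

  Let $\Sigma$ be a stratum and $b\in\Sigma$. By (\ref{eq:endo}), the
  vector $(u\star w)(b)$ depends on $w$ only through $w(b)$. By
  commutativity, it depends on $u$ only through $u(b)$. Thus
  \[
    u(b)\star w(b)=(u\star w)(b)
  \]
  is a well defined product on $T_b\Sigma$. Near $b$, some of the
  $v_i$ restrict to a frame of $T\Sigma$, so every germ of vector
  field on $\Sigma$ is the restriction of a logarithmic one.
  Restriction preserves products and brackets. The product on
  $T\Sigma$ is therefore holomorphic and inherits all the identities,
  with unit $e|_\Sigma$ and Euler field $E|_\Sigma$.
\end{proof}

\begin{rem}
  The statements about critical points in \cite{deG06} now follow. By
  (\ref{eq:key}), $\Ann(e)=\Theta_{\gx/B,0}F$, where $\Theta_{\gx/B}$
  is the sheaf of vector fields tangent to the fibres of $\pi$. So
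  $u\mapsto\tilde uF$ is an isomorphism
  $\gl\ra A/\Theta_{\gx/B,0}F$. In particular the target is finite
  over $R$, and for small representatives we get an isomorphism of
  coherent sheaves $\tlog\ra\pi_*(\oo_\gx/\Theta_{\gx/B}F)$. At
  $b\notin\Delta$ it identifies $T_bB$ with the sum of the Jacobian
  algebras of $F|_{\pi^{-1}(b)}$. The number of critical points,
  counted with multiplicity, is therefore $\dim B$. This is the
  equality of Milnor and Tjurina numbers of \cite{Gor95} and
  \cite{MonStr01}. If the critical points are non-degenerate, the
  identification is the differential of the map given by the critical
  values. These are then local coordinates at $b$, as conjectured for
  space curves by V.~Goryunov (\cite{Gor00}) and proved in
  \cite{deG06}.
\end{rem}

\end{document}
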